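# A short proof of the Lipman–Sanders characterization of proper morphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** A separated finite-type morphism of noetherian schemes is proper if and only if its derived pushforward preserves pseudo-coherent complexes. This holds if and only if the pseudo-coherent complexes are exactly those whose twists by perfect complexes have pseudo-coherent pushforward. We give a short proof, taking Grothendieck's classical finiteness theorem as known. The remaining implications follow by applying one base-change lemma to two perfect complexes: the structure sheaf of a graph in $X\times\mathbb A^n$, and an endomorphism complex.

## 1. Introduction

Write $D(X)$ for the derived category of $\mathcal O_X$-modules with quasi-coherent cohomology. Let $D_{\rm perf}(X)\subseteq D_{\rm pc}(X)$ be the subcategories of perfect and of pseudo-coherent complexes. The functors $f_*$, $f^*$ and $\otimes$ are derived. For a morphism $f\colon X\to Y$, put

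$$\mathcal C_f=\{\,a\in D(X)\mid f_*(a\otimes b)\in D_{\rm pc}(Y)\text{ for all }b\in D_{\rm perf}(X)\,\}.$$

We prove the main theorem of Sanders [San].

**Theorem.** *Let $f\colon X\to Y$ be a separated finite-type morphism of noetherian schemes. The following are equivalent:*

- **(a)** *$f$ is proper;*
- **(b)** *$f_*$ preserves pseudo-coherent complexes;*
- **(c)** *$D_{\rm pc}(X)=\mathcal C_f$.*

### Previous work

The implication (a)⇒(b) is the finiteness theorem of Serre and Grothendieck. We quote it, as [San] does. What has to be proved is the inclusion $\mathcal C_f\subseteq D_{\rm pc}(X)$ and the converse (b)⇒(a).

**The inclusion.** For proper $f$, Sanders proves it in three stages. He treats projective morphisms using Beilinson's resolution of the diagonal. He passes to proper morphisms using Chow's lemma and a descent theorem, which he deduces from a study of the Balmer spectrum of $D_{\rm pc}(X)$. Finally, he replaces pseudo-coherent twists by perfect ones, using the functor $f^!$, a boundedness criterion, and approximation by perfect complexes.

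The inclusion also follows from a representability theorem of Rossanigo [Ros, Corollary 1.0.4], which extends work of Neeman [Nee]. In characteristic zero, Ben-Zvi, Nadler and Preygel [BNP, §3] prove closely related statements without assuming properness.

The closest precursor of our argument is in the Stacks Project [Sta, Tag 0CSI], which treats separated schemes of finite presentation over a ring. There, a "derived Chow's lemma" produces a pseudo-coherent kernel on $X\times\mathbb P^n$ whose integral transform recovers a complex locally. That proof needs the case of projective space, and then a further step to pass from pseudo-coherent twists to perfect ones.

**The converse.** This is due to Lipman, who sketches a proof in [Lip, (4.3.9)]. Sanders deduces it from the inclusion above and Nagata's compactification theorem. Rydh [Ryd] and Halpern-Leistner and Preygel [HLP, §2.4] also deduce universal closedness from coherence of direct images. Related base-change theorems appear in [HLP] and [HL].

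### What is new

The contribution is the proof. Its main point is that **the graph of an affine chart need not be compactified**. Embed an affine open $U\subseteq X$ as a closed subscheme of $\mathbb A^n$ over an affine open of $Y$. The graph is then already closed in $X\times\mathbb A^n$. It is cut out by a regular sequence, however singular $X$ and $f$ may be. Its structure sheaf is therefore a *perfect* complex, and twisting by it computes $R\Gamma(U,a)$ exactly. This gives coherence and boundedness in one step. I have not seen this argument in the literature.

The base-change lemma used in that step also reduces properness to Nakayama's lemma. This part is in the spirit of [Ryd] and [HLP], but needs no base-change theorem for condition (b).

Outside the quoted implication (a)⇒(b), the proof uses no projective space, Chow's lemma, compactification, dévissage, approximation by perfect complexes, duality functor $f^!$, or Balmer spectrum. It also gives the bounded version of the theorem and a non-noetherian version (§4).

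## 2. Standard facts

The following facts hold for all quasi-compact quasi-separated (qcqs) schemes. None of them concerns properness, and all are also used in [San]. A subcategory is *thick* if it is closed under shifts, cones and direct summands.

**(F1) Generation** [BV, Theorems 3.1.1 and 2.1.2]. Say that a set $\mathcal G$ of perfect complexes *generates* if every $e\in D(X)$ with $\operatorname{Hom}(b[i],e)=0$ for all $b\in\mathcal G$ and $i\in\mathbb Z$ is zero. The perfect complexes generate. If $\mathcal G$ generates, then the smallest thick subcategory containing $\mathcal G$ is $D_{\rm perf}(X)$.

**(F2) Supports** [Tho, Lemma 3.4]. If $W\subseteq X$ is a quasi-compact open subset, there is a perfect complex on $X$ with support exactly $X\setminus W$.

**(F3) Two formulas** [Lip, Propositions 3.9.4 and 3.9.5]. The projection formula $f_*(a\otimes f^*c)\simeq f_*a\otimes c$ holds for all $a\in D(X)$ and $c\in D(Y)$. The functor $f_*$ commutes with flat base change.

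**(F4) Pseudo-coherence** [Sta, Tags 064N, 08CA, 08E4]. Pseudo-coherence is a local property. Over a ring, a complex is pseudo-coherent when it is quasi-isomorphic to a bounded above complex of finite free modules. Pseudo-coherent complexes form a thick subcategory, stable under pullback and tensor product. On a noetherian scheme, they are the complexes whose cohomology is coherent and bounded above.

We use Nakayama's lemma in the following form. If $M\neq0$ is pseudo-coherent over a local ring $R$ with residue field $k$, then $M\otimes_Rk\ne0$. Indeed, the top nonzero cohomology module $H^m(M)$ is finitely generated, so $H^m(M\otimes_Rk)=H^m(M)/\mathfrak m_RH^m(M)\neq0$.

## 3. The proof

Let $f\colon X\to Y$ be a morphism of qcqs schemes. Given a morphism $\operatorname{Spec}R\to Y$, write $X_R=X\times_Y\operatorname{Spec}R$, with projections
$$p\colon X_R\to X,\qquad f_R\colon X_R\to\operatorname{Spec}R.$$

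We begin with a standard thick subcategory argument.

**Lemma 1.** *Let $V=\operatorname{Spec}A$ be an affine open of $Y$, and let $R$ be a flat $A$-algebra. If $a\in\mathcal C_f$, then $R\Gamma(X_R,\,p^*a\otimes P)$ is pseudo-coherent over $R$ for every $P\in D_{\rm perf}(X_R)$.*

*Proof.* The complexes $P$ for which the conclusion holds form a thick subcategory. It contains $p^*b$ for every $b\in D_{\rm perf}(X)$, because flat base change gives
$$R\Gamma(X_R,\,p^*a\otimes p^*b)\simeq R\Gamma\big(V,\,f_*(a\otimes b)\big)\otimes_AR .$$

By (F1), it remains to check that the complexes $p^*b$ generate. Suppose that $\operatorname{Hom}(p^*b,e)=0$ for all perfect $b$. Then $p_*e=0$, by adjunction and (F1). The map $p$ is the affine morphism $X_R\to f^{-1}(V)$ followed by an open immersion. Pushforward along either map kills no nonzero object, so $e=0$. ∎

**Proposition 2.** *If $f$ is a separated finite-type morphism of noetherian schemes, then $\mathcal C_f\subseteq D_{\rm pc}(X)$.*

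*Proof.* Let $a\in\mathcal C_f$. Let $U=\operatorname{Spec}B$ be an affine open of $X$ that maps into an affine open $\operatorname{Spec}A$ of $Y$. Choose a surjection of $A$-algebras
$$R=A[t_1,\dots,t_n]\twoheadrightarrow B,\qquad t_i\mapsto x_i .$$
The maps $U\to X$ and $U\to\operatorname{Spec}R$ define the graph $\gamma\colon U\to X_R$. Since $f_R\circ\gamma$ is a closed immersion and $f_R$ is separated, $\gamma$ is a closed immersion.

The complex $\gamma_*\mathcal O_U$ is perfect. Indeed, it vanishes off the closed set $\gamma(U)$. On the open neighbourhood $p^{-1}(U)=\operatorname{Spec}B[t_1,\dots,t_n]$ of that set, it is resolved by the Koszul complex of the regular sequence $t_1-x_1,\dots,t_n-x_n$.

The projection formula for $\gamma$ gives isomorphisms of complexes of $R$-modules
$$R\Gamma(X_R,\,p^*a\otimes\gamma_*\mathcal O_U)\;\simeq\;R\Gamma(U,\,\gamma^*p^*a)\;\simeq\;R\Gamma(U,a).\tag{1}$$
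By Lemma 1, $R\Gamma(U,a)$ is pseudo-coherent over the noetherian ring $R$. Its cohomology modules therefore vanish in large degrees and are finitely generated over $R$, hence over $B$. So $a|_U$ is pseudo-coherent, and such opens $U$ cover $X$. ∎

**Proposition 3.** *If $f$ is a morphism of qcqs schemes and $\mathcal O_X\in\mathcal C_f$, then $f$ is universally closed.*

*Proof.* A quasi-compact morphism is closed if specializations lift along it [Sta, Tag 01K9]. It therefore suffices to prove the following.

> (∗) For every local ring $R$ and every morphism $\operatorname{Spec}R\to Y$, each nonempty closed subset $Z\subseteq X_R$ meets the closed fibre of $f_R$.

Indeed, take $S\to Y$, a point $x\in X\times_YS$, and a specialization $s$ of its image in $S$. Applying (∗) to $R=\mathcal O_{S,s}$ and the closure of $x$ in $X_R$ gives a specialization of $x$ over $s$.

In (∗), the map $\operatorname{Spec}R\to Y$ factors through an affine open $\operatorname{Spec}A$, because $R$ is local. Write $R$ as a quotient of a polynomial ring over $A$, possibly in infinitely many variables. Let $R'$ be the localization of this polynomial ring at the preimage of $\mathfrak m_R$. Then $X_R$ is a closed subscheme of $X_{R'}$ with the same closed fibre. Replacing $R$ by $R'$, we may assume that $R$ is flat over $A$.

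Let $k$ be the residue field of $R$, and suppose that $Z$ misses the closed fibre $X_k$. This fibre is quasi-compact, so it has a quasi-compact open neighbourhood $W\subseteq X_R$ disjoint from $Z$. By (F2), there is a perfect complex $P$ with support $X_R\setminus W$. It is nonzero because $Z\ne\emptyset$. Put
$$M=R\Gamma(X_R,\,P^\vee\otimes P)=R\!\operatorname{Hom}(P,P).$$
By Lemma 1 with $a=\mathcal O_X$, the complex $M$ is pseudo-coherent over $R$. It is nonzero, since $0\neq\mathrm{id}_P\in H^0(M)$. But the projection formula gives
$$M\otimes_Rk\;\simeq\;R\Gamma(X_R,\,P^\vee\otimes P\otimes f_R^*k)=0,$$
because $P$ vanishes on $W$ and $f_R^*k$ vanishes off $X_k\subseteq W$. This contradicts Nakayama's lemma. ∎

**Proof of the Theorem.**

(a)⇒(b). Grothendieck's finiteness theorem [EGA, Théorème 3.2.1] says that $R^if_*\mathcal F$ is coherent when $f$ is proper and $\mathcal F$ is coherent. Since $f_*$ has finite cohomological dimension on quasi-coherent sheaves, the hypercohomology spectral sequence gives (b).

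(b)⇒(c). If $a$ is pseudo-coherent and $b$ is perfect, then $a\otimes b$ is pseudo-coherent. Hence (b) gives $D_{\rm pc}(X)\subseteq\mathcal C_f$. The reverse inclusion is Proposition 2.

(c)⇒(a). By (c), $\mathcal O_X\in\mathcal C_f$, so $f$ is universally closed by Proposition 3. Being separated and of finite type, it is proper. ∎

## 4. Two variants with the same proof

The first variant is the bounded form of the theorem, also proved in [San, §4].

**Corollary 4.** *In the Theorem, conditions* (a)–(c) *are also equivalent to each of the following:*

- **(b′)** $f_*D^b_{\rm coh}(X)\subseteq D^b_{\rm coh}(Y)$;
- **(c′)** $D^b_{\rm coh}(X)=\{a\in D(X)\mid f_*(a\otimes b)\in D^b_{\rm coh}(Y)\text{ for all }b\in D_{\rm perf}(X)\}$.

*Proof.* Grothendieck's theorem gives (a)⇒(b′).

Assume (b′). The inclusion ⊆ in (c′) holds because tensoring with a perfect complex preserves $D^b_{\rm coh}$. For ⊇, note that bounded coherent complexes form a thick subcategory and are preserved by flat pullback between noetherian schemes. So for noetherian $R$, Lemma 1 and its proof hold with "bounded coherent" in place of "pseudo-coherent" in both hypothesis and conclusion. If $a$ lies in the right side of (c′), formula (1) then shows that each $a|_U$ is bounded coherent. Finitely many such $U$ cover $X$, so (c′) holds.

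Finally, (c′) implies $\mathcal O_X\in\mathcal C_f$, and Proposition 3 gives (a). ∎

The second variant removes the noetherian hypothesis. A finite-type morphism is called *pseudo-coherent* if $B$ is a pseudo-coherent $R$-module for every chart $R=A[t_1,\dots,t_n]\twoheadrightarrow B$ as in the proof of Proposition 2. This is automatic over a noetherian base.

**Corollary 5.** *For a separated finite-type morphism $f$ of qcqs schemes, each of* (b) *and* (c) *holds if and only if $f$ is proper and pseudo-coherent.*

*Proof.* Kiehl's theorem [Kie, Theorem 2.9′] gives (b) for proper pseudo-coherent morphisms. Also (c)⇒(b), by twisting with $\mathcal O_X$.

Assume (b). Then $\mathcal O_X\in D_{\rm pc}(X)\subseteq\mathcal C_f$, so $f$ is proper by Proposition 3. Neither the perfectness of $\gamma_*\mathcal O_U$ nor formula (1) used the noetherian hypothesis. So by Lemma 1, $R\Gamma(U,a)$ is pseudo-coherent over $R$ for every $a\in\mathcal C_f$ and every chart.

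Taking $a=\mathcal O_X$ shows that $f$ is pseudo-coherent. When $B$ is pseudo-coherent over $R$, a complex of $B$-modules is pseudo-coherent over $B$ if and only if it is so over $R$ [Sta, Tag 064Z]. Hence $\mathcal C_f\subseteq D_{\rm pc}(X)$, and (c) holds. ∎
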